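\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{Lower Bounds on Directed Routing with Constant Congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give stronger lower bounds for the \emph{directed} edge-disjoint paths problem in which each edge may carry $c$ paths, for a constant $c\ge 2$. On $N$-vertex acyclic graphs, the multicommodity flow relaxation has integrality gap $\tilde\Omega(N^{1/(\lfloor 5c/2\rfloor+4)})$, and the problem cannot be approximated within $N^{1/(\lfloor 5c/2\rfloor+4)-\epsilon}$ unless $\mathsf{NP}=\mathsf{ZPP}$. Since the work of Chuzhoy, Guruswami, Khanna, and Talwar~\cite{CGKT07}, both lower bounds have had the form $N^{1/(3c+O(1))}$. Our results raise the leading constant in the exponent from $1/3$ to $2/5$. Randomized rounding achieves the constant $1$, and the exact value remains open.
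\end{abstract}

\section{Introduction}

An instance of \emph{directed routing} consists of an $N$-vertex digraph and $k$ source--sink pairs. A set of paths has \emph{congestion} at most $c$ if no edge lies on more than $c$ of them. Let $\OPT_c$ be the largest number of pairs that can be connected with congestion at most $c$. Let $\LP$ be the largest value of a fractional multicommodity flow that sends at most one unit per pair and puts at most one unit on each edge. The \emph{integrality gap} with congestion $c$ is the worst-case value of
\[
\LP/\OPT_c .
\]
Throughout the paper $c$ is a constant, and asymptotic notation may hide factors that depend on it.

The question is how much easier routing becomes as $c$ grows. In undirected graphs the change is abrupt: Chuzhoy and Li~\cite{CL16} proved that the gap is polylogarithmic already at $c=2$. In digraphs it is $N^{\Theta(1/c)}$, and the problem is to find the constant in the exponent.

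\paragraph*{Disjoint Paths.}
For $c=1$ the grid example of Garg, Vazirani, and Yannakakis~\cite{GVY97} has gap $\Omega(\sqrt N)$. Chekuri, Khanna, and Shepherd~\cite{CKS06} proved a matching upper bound for acyclic graphs. Hardness of approximation within $N^{1/2-\epsilon}$ was shown by Guruswami et al.~\cite{GKRSY03} for general digraphs, and by Chalermsook, Laekhanukit, and Nanongkai~\cite{CLN14} for acyclic ones.

\paragraph*{Constant Congestion.}
For larger $c$, rounding the flow gives an $O(N^{1/c})$-approximation; see~\cite{RT87,Sri97,KS04}. Polynomial lower bounds were found independently by Chuzhoy and Khanna~\cite{CK06} and by Guruswami and Talwar~\cite{GT06}, and published jointly~\cite{CGKT07}. This work gives a gap and a hardness factor of the form $N^{1/(3c+O(1))}$. The graph products of~\cite{CLN14} improve the additive constant in the hardness bound, but not the coefficient $3$.\footnote{The exposition~\cite{Cha07} of~\cite{CK06} has denominators $3c+11$ for the gap and $3c+19$ for hardness, under the convention that congestion is strictly below $c$. For~\cite{CLN14} we quote the denominator $3c+1$ from memory; no proof below depends on it. Our denominator is smaller than the first two for every $c\ge2$, and smaller than $3c+1$ for every $c\ge 7$.}

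We replace the coefficient $3$ by $5/2$ in both bounds. In particular, $N^{(1/3+o(1))/c}$ is not the right answer to either question. We do not match the upper bound. Table~\ref{tab:bounds} summarizes the situation.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
\multicolumn{1}{l}{\bf Citation} & \multicolumn{1}{l}{\bf Integrality Gap} & \multicolumn{1}{l}{\bf Approximation Factor}\\ \hline\hline
Rounding~\cite{RT87,Sri97,KS04} & $O(N^{1/c})$ & $O(N^{1/c})$\\ \hline\hline
Chuzhoy et al.~\cite{CK06,CGKT07}; see also~\cite{CLN14} & $\Omega(N^{1/(3c+O(1))})$ & $\Omega(N^{1/(3c+O(1))})$\\ \hline
{\bf new} & $\tilde\Omega(N^{1/(\lfloor 5c/2\rfloor+4)})$ & $\Omega(N^{1/(\lfloor 5c/2\rfloor+4)-\epsilon})$\\ \hline\hline
\end{tabular}
\caption{\label{tab:bounds}Bounds for directed routing with congestion $c$. The lower bounds in the last column rest on complexity assumptions.}
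\end{table}

\paragraph*{Techniques.}
As in~\cite{CK06,CGKT07}, we force each pair to use one prescribed path, and we make random sets of $c+1$ paths collide. For a gap of $S$, each path needs about $S^c$ collisions; with far fewer, a random $1/S$ fraction of the paths would be almost feasible. Paths can be made unique by a layered lattice graph whose step vectors are in strictly convex position. Such graphs are due to Alon~\cite{Alon02}, Hesse~\cite{Hesse03}, and Coppersmith and Elkin~\cite{CE06}. With $D$ layers the two-dimensional version has $D^3S^{O(1)}$ vertices, so one collision per layer costs $S^{3c+O(1)}$ vertices.

We obtain many collisions per layer. At each lattice point we gather the paths into bundles of about $c/2$, and run the bundles along the rows and columns of directed grids. About $S^{c/2}$ layers suffice to force a dense solution to use entire bundles, and grids of side about $S^{c/2}$ suffice to make two such bundles cross. The total size is about $(S^{c/2})^3(S^{c/2})^2$. A path can turn inside a grid, but it then leaves on a wrong lattice line or at a greater height, and it can undo neither change. Substituting inner graphs into a convex lattice graph is a technique from spanner lower bounds; see Abboud and Bodwin~\cite{AB17} and Huang and Pettie~\cite{HP21}. The use of a grid to make many paths cross goes back to~\cite{GVY97}.

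\paragraph*{Organization.}
Section~\ref{sec:gap} builds the instances and proves the integrality gap. Section~\ref{sec:hard} uses the same instances in a reduction from independent set. Section~\ref{sec:conc} lists what is left open.

\section{Lower Bounds on the Integrality Gap}\label{sec:gap}

Fix $c\ge2$ and write $\kappa=\lfloor 5c/2\rfloor+4$.

\begin{theorem}\label{thm:gap}
For infinitely many $N$ there is an acyclic $N$-vertex instance of maximum degree $O(c)$ in which
\[
\LP/\OPT_c=\Omega\big((N/\log^6N)^{1/\kappa}\big).
\]
\end{theorem}

We define a random instance in Section~\ref{sec:construction} and bound its integral solutions in Section~\ref{sec:integral}.

\subsection{The Construction}\label{sec:construction}

Let $S$ be a large integer, and call the elements of $[S]=\{1,\dots,S\}$ \emph{labels}. The two bundle sizes are
\[
a=\lfloor c/2\rfloor+1,\qquad b=\lceil c/2\rceil .
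\]
Thus $a+b=c+1$, $a\ge2$, and $a-b\in\{0,1\}$.

The construction takes a graph $\Gamma$ on the labels and an integer $R$ with $a\le R\le S$. For Theorem~\ref{thm:gap} we will let $\Gamma$ be complete and $R=a$; other choices are needed only in Section~\ref{sec:hard}. Set
\[
D=\lceil R\,S^{a-1}\ln^2S\rceil,\qquad L=S^b,\qquad M=\lfloor S/a\rfloor,\qquad W=4D^2S^3 .
\]
All of these are polynomial in $S$. Every $o(1)$ below is for $S\to\infty$, uniformly in $\Gamma$ and $R$.

\paragraph*{Nodes and Lines.}
A \emph{node} in layer $t\in[D]$ is a pair $(p,t)$ with $p\in[2DS]\times[2DS^2]$. Each layer has $W$ nodes. For a label $s$ let $v_s=(s,s^2)$. For every $p\in[DS]\times[DS^2]$ and $s\in[S]$ there is a \emph{line} with label $s$, which visits the nodes
\[
(p+v_s,1),\ (p+2v_s,2),\ \dots,\ (p+Dv_s,D).
\]
There are $WS/4$ lines. The lines through any one node have distinct labels.

\paragraph*{Source--Sink Pairs.}
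A \emph{thread} is a pair $\theta=(\ell,u)$, where $\ell$ is a line and $u\in[L]$ is the \emph{height} of $\theta$. It has the label of $\ell$ and visits the nodes of $\ell$. Each thread owns $D+1$ vertices $\theta_0,\dots,\theta_D$, called \emph{gates}, and contributes the source--sink pair $(\theta_0,\theta_D)$. The number of pairs is
\[
k=WSL/4 .
\]

\paragraph*{Rows and Columns.}
At each node $x$ make the following random choices. All choices, at all nodes, are independent.
\begin{itemize}
\item Color each label \emph{horizontal} or \emph{vertical} by a fair coin. Lines and threads through $x$ take the color of their label at $x$.
\item For each height $u$, draw a uniformly random sequence $Q_{u,1},\dots,Q_{u,M}$ of pairwise disjoint $a$-subsets of $[S]$.
\item For each height $u$, draw a uniformly random sequence $Q'_{u,1},\dots,Q'_{u,M}$ of pairwise disjoint $b$-subsets of $[S]$.
\end{itemize}
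The node has $M$ \emph{grids}. Grid $e\in[M]$ has a \emph{row} of height $u$ if $Q_{u,e}$ is a clique of $\Gamma$ and each of its elements is the label of a horizontal line through $x$. The \emph{members} of this row are the $a$ threads of height $u$ on those lines. \emph{Columns} are defined in the same way from $Q'_{u,e}$ and the vertical lines, and have $b$ members. At a given node, each thread is a member of at most one row or column.

\paragraph*{Inner Graphs.}
Let $x$ be a node in layer $t$. Its \emph{inner graph} is built as follows.
\begin{itemize}
\item For each row and each column of the same grid, create a directed \emph{crossing edge} on two new vertices.
\item Give each row a new start vertex and a new end vertex. Add edges to form a directed path from its start, through its crossing edges in increasing order of column height, to its end. Do the same for each column, using increasing order of row height.
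\item For each member $\theta$ of a row or column, add an edge from $\theta_{t-1}$ to the start of that row or column, and an edge from its end to $\theta_t$.
\item For every other thread $\theta$ through $x$, add the edge $(\theta_{t-1},\theta_t)$.
\end{itemize}
The graph $G$ is the union of the inner graphs. The \emph{canonical path} of $\theta$ visits $\theta_0,\dots,\theta_D$ in order, and at each node follows the row, column, or direct edge of $\theta$.

\begin{lemma}\label{lem:structure}
For every outcome of the random choices, $G$ has the following properties.
\begin{enumerate}
\item It is acyclic, has maximum degree $O(c)$, and has $N=O(R^3S^{\kappa}\log^6S)$ vertices.
\item Each vertex and each edge lies on at most $c+1$ canonical paths.
\item For each thread $\theta$, the canonical path is the only path from $\theta_0$ to $\theta_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
An inner graph in layer $t$ leads from gates of index $t-1$ to gates of index $t$. Within a grid, moving from one crossing edge to the next increases the row height or the column height and leaves the other unchanged. Hence $G$ is acyclic. Start and end vertices have degree at most $a+1$, and all other vertices have degree at most $3$. The number of vertices is at most
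\[
k(D+1)+DW\cdot M\,(4L+2L^2)=O(D^3S^4L^2)=O(R^3S^{3a+2b+1}\log^6S),
\]
and $3a+2b+1=2(c+1)+a+1=\kappa$. This proves the first claim. The second holds because a gate belongs to one thread, and any other vertex belongs to at most one row and one column.

For the third claim let $\theta=(\ell,u)$ have label $s$, and let $P$ be any path from $\theta_0$ to $\theta_D$. It passes through one inner graph in each layer and one gate of each index. For $1\le t\le D-1$, let $s_t$ be the label of the thread that owns its gate of index $t$. Passing through this gate moves $P$ from a node $(p,t)$ to the node $(p+v_{s_t},t+1)$. The first and last nodes of $P$ are those of $\ell$, so $\sum_{t=1}^{D-1}v_{s_t}=(D-1)v_s$. Therefore
\[
\sum_{t=1}^{D-1}(s_t-s)^2=\sum_t s_t^2-2s\sum_t s_t+(D-1)s^2=0 .
\]
Every $s_t$ equals $s$. Thus $P$ visits the nodes of $\ell$, and all of its gates belong to threads on $\ell$. Let their heights be $u_0,\dots,u_D$, where $u_0=u_D=u$.

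Consider the part of $P$ in layer $t$, and suppose $\ell$ is horizontal there; the vertical case is symmetric. If this part is a direct edge then $u_t=u_{t-1}$. Otherwise it enters a grid at the start of the row of height $u_{t-1}$. Its next gate also belongs to $\ell$, which has no thread in any column at this node. It therefore leaves the same grid at the end of the row of height $u_t$. Row heights never decrease along a path in a grid, so $u_t\ge u_{t-1}$, with equality only if the path stays on one row. Since $u_0=u_D$, equality holds in every layer, and $P$ is canonical.
\end{proof}

\subsection{Integral Solutions}\label{sec:integral}

By Lemma~\ref{lem:structure}, a routing is determined by the set $A$ of threads that it serves. Call a row or column \emph{full} if all its members are in $A$. If a grid has both a full row and a full column, their crossing edge carries $a+b=c+1$ paths. We show that every large $A$ has such a grid, under the following assumption.
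\begin{equation}\label{eq:ramsey}
\text{Every set of $R$ labels contains an $a$-clique of $\Gamma$.}\tag{$*$}
\end{equation}

The first lemma says that no large set of lines can keep the two colors apart. For a set $\mathcal L$ of lines and a node $x$, let $h_x(\mathcal L)$ and $v_x(\mathcal L)$ count the horizontal and vertical lines of $\mathcal L$ through $x$.

\begin{lemma}\label{lem:colors}
With probability $1-o(1)$, every set $\mathcal L$ of lines satisfies
\[
\sum_x\min\{h_x(\mathcal L),v_x(\mathcal L)\}\ \ge\ \frac{D}{16}\,\big(|\mathcal L|-2W\big).
\]
\end{lemma}

\begin{proof}
We may assume $|\mathcal L|>2W$. At each node, split the lines of $\mathcal L$ through it into disjoint pairs, leaving at most one unpaired. The total number of pairs is $n\ge D(|\mathcal L|-W)/2\ge D|\mathcal L|/4$. Each pair receives two different colors with probability $1/2$, independently of the others, and the sum in the lemma is at least the number of such pairs. By Hoeffding's inequality, this number is below $n/4$ with probability at most $e^{-n/8}\le e^{-D|\mathcal L|/32}$. Since $D\ge S$, a union bound gives total failure probability at most
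\[
\sum_{r\ge1}\big(WS\,e^{-D/32}\big)^r=o(1).\qedhere
\]
\end{proof}

The second lemma concerns one height at one node.

\begin{lemma}\label{lem:bundles}
Assume \eqref{eq:ramsey}. Let $r\in\{a,b\}$, $X\subseteq[S]$, and $J\subseteq[M]$. Let $Q_1,\dots,Q_M$ be a uniformly random sequence of pairwise disjoint $r$-subsets of $[S]$. For large $S$, the probability that no $Q_e$ with $e\in J$ is a clique contained in $X$ is at most
\[
\exp\Big(-\frac{|J|\,(|X|-R)}{3RS^r}\Big).
\]
\end{lemma}

\begin{proof}
Write $j=|J|$. We may assume $j\ge1$ and $|X|>R$. If $r=1$ we are sampling labels without replacement, and the probability is at most $(1-|X|/S)^j$, which is small enough.

Let $r\ge2$. The set $X$ contains $n=\lfloor|X|/R\rfloor\ge(|X|-R)/R$ disjoint sets of size $R$. By \eqref{eq:ramsey} we can fix an $r$-clique in each of them. Let $Z$ count the $e\in J$ for which $Q_e$ is one of these $n$ cliques. One index is counted with probability $q=n/\binom Sr$. Two given indices are both counted with probability at most $q\cdot n/\binom{S-r}{r}\le2q^2$. Hence
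\[
\Pr[Z>0]\ \ge\ \frac{(\mathbb E Z)^2}{\mathbb E Z^2}\ \ge\ \frac{jq}{1+2jq}.
\]
The function $y/(1+2y)$ is increasing and $jq\ge jn/S^r$. Moreover $jn/S^r\le1$, because $j,n\le S$ and $r\ge2$. It follows that $\Pr[Z>0]\ge jn/(3S^r)$, and so $\Pr[Z=0]\le\exp(-jn/(3S^r))$.
\end{proof}

Now fix the colors and a set $A$ of threads. Let $\mathcal L_u$ be the set of lines whose thread of height $u$ is in $A$, and define
\[
m(x,u)=\min\{h_x(\mathcal L_u),v_x(\mathcal L_u)\},\qquad
\omega_x=\frac1{3RL}\sum_{u=1}^L\big(m(x,u)-R\big).
\]
Also put $\sigma=S^{b-a}\in\{1,1/S\}$.

\begin{lemma}\label{lem:node}
Assume \eqref{eq:ramsey}. Over the choice of the sets $Q_{u,e}$ and $Q'_{u,e}$ at a node $x$, the probability that no grid at $x$ has both a full row and a full column is at most
\[
\exp\big(-\sigma M(\omega_x-12a)/8\big).
\]
\end{lemma}

\begin{proof}
We may assume $\omega_x\ge12a$. Fix $J\subseteq[M]$. For each height $u$, apply Lemma~\ref{lem:bundles} with $r=b$ to the labels of the vertical lines of $\mathcal L_u$ through $x$. There are at least $m(x,u)$ such labels. Different heights are independent and $L=S^b$, so
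\begin{equation}\label{eq:columns}
\Pr[\text{no grid in $J$ has a full column}]\le e^{-|J|\omega_x}.
\end{equation}
The same argument with $r=a$ and the horizontal lines gives
\begin{equation}\label{eq:rows}
\Pr[\text{no grid in $J$ has a full row}]\le e^{-\sigma|J|\omega_x}.
\end{equation}

Reveal the columns first. By \eqref{eq:columns} and a union bound over $J$, the probability that at least $M/2$ grids have no full column is at most $2^Me^{-M\omega_x/2}\le e^{-M\omega_x/4}$. Otherwise, let $J$ be the set of grids with a full column, so $|J|>M/2$. With the colors fixed, the rows are independent of the columns. By \eqref{eq:rows}, no grid in $J$ has a full row with probability at most $e^{-\sigma M\omega_x/2}$.

The probability in the lemma is thus at most $2e^{-\sigma M\omega_x/4}$. Since $\sigma M\ge M/S\ge1/(2a)$, we have $\sigma M\omega_x/8\ge3/4>\ln2$. The probability is therefore at most $e^{-\sigma M\omega_x/8}$.
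\end{proof}

\begin{lemma}\label{lem:soundness}
If \eqref{eq:ramsey} holds then, with probability $1-o(1)$,
\[
\OPT_c<4000\,aR\cdot k/S .
\]
\end{lemma}

\begin{proof}
Fix colors for which the conclusion of Lemma~\ref{lem:colors} holds. Let $\lambda=1000aR$. A subset of a feasible set of threads is feasible, so it suffices to rule out the sets $A$ of size exactly $\lambda WL=4000aRk/S$. Fix one of them. Applying Lemma~\ref{lem:colors} to each $\mathcal L_u$ gives
\[
\sum_x\sum_u m(x,u)\ \ge\ \frac D{16}\big(|A|-2WL\big)=\frac{\lambda-2}{16}\,DWL .
\]
There are $DW$ nodes, so
\[
\sum_x(\omega_x-12a)\ \ge\ DW\Big(\frac{\lambda-2}{48R}-\frac13-12a\Big)\ \ge\ aDW .
\]
Different nodes are independent. By Lemma~\ref{lem:node}, the canonical paths of $A$ have congestion at most $c$ with probability at most $\exp(-\sigma MaDW/8)$. Using $\sigma M\ge S^{b-a+1}/(2a)$ and $D\ge RS^{a-1}\ln^2S$, we get
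\[
\frac{\sigma MaDW}{8}\ \ge\ \frac{RWL\ln^2S}{16}\ =\ \frac{|A|\ln^2S}{16000\,a}.
\]
There are at most $k^{|A|}=e^{O(|A|\ln S)}$ choices of $A$. With probability $1-o(1)$, none of them is feasible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\Gamma$ be complete and $R=a$, so that \eqref{eq:ramsey} holds. By Lemma~\ref{lem:soundness}, for every large $S$ some outcome has $\OPT_c=O(k/S)$. By Lemma~\ref{lem:structure}, sending $1/(c+1)$ units along each canonical path is a feasible flow, so $\LP\ge k/(c+1)$. The gap is $\Omega(S)$. Finally $S\le N=O(S^\kappa\log^6S)$, which gives $S=\Omega((N/\log^6N)^{1/\kappa})$.
\end{proof}

\section{Lower Bounds on Approximability}\label{sec:hard}

We now let $\Gamma$ be a hard instance of independent set. If $\Gamma$ has a large independent set, the threads with those labels never share a row or a column. If it does not, Ramsey's theorem supplies \eqref{eq:ramsey}.

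\begin{theorem}\label{thm:hard}
Fix $c\ge2$ and $\epsilon>0$. Unless $\mathsf{NP}=\mathsf{ZPP}$, no polynomial-time algorithm routes at least $\OPT_2/N^{1/\kappa-\epsilon}$ pairs with congestion at most $c$ on every acyclic instance of maximum degree $O(c)$. In particular, routing with congestion $c$ has no polynomial-time $N^{1/\kappa-\epsilon}$-approximation.
\end{theorem}

Let $\alpha(\Gamma)$ denote the independence number of $\Gamma$. We use the gap form of the hardness of independent set.

\begin{theorem}[H{\aa}stad~\cite{Has99}, Zuckerman~\cite{Zuc07}]\label{thm:is}
For every fixed $\delta\in(0,1/2)$ it is $\mathsf{NP}$-hard to distinguish $S$-vertex graphs with $\alpha(\Gamma)\ge S^{1-\delta}$ from those with $\alpha(\Gamma)\le S^{\delta}$.
\end{theorem}

\begin{lemma}\label{lem:completeness}
For every $\Gamma$, every $R$, and every outcome of the random choices, $\OPT_2\ge\alpha(\Gamma)\cdot k/S$.
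\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set, and route each thread whose label is in $I$ along its canonical path. There are $|I|\,k/S$ such threads. The members of a row or column have distinct labels that form a clique, so at most one of them is routed. A vertex other than a gate lies in at most one row and one column. Hence each vertex, and so each edge, carries at most two paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose a small $\delta<1/(2a)$. Given an $S$-vertex graph $\Gamma$ from Theorem~\ref{thm:is}, set $R=\lceil(2S^\delta)^a\rceil$. We may assume that $S$ is large, so $a\le R\le S$. Build the instance of Section~\ref{sec:construction}, which takes randomized polynomial time.

If $\alpha(\Gamma)\ge S^{1-\delta}$, Lemma~\ref{lem:completeness} gives $\OPT_2\ge kS^{-\delta}$ for every outcome.

Suppose instead that $\alpha=\alpha(\Gamma)\le S^\delta$. By the Erd\H{o}s--Szekeres bound~\cite{ES35}, every graph on $\binom{\alpha+a-1}{a-1}$ vertices has an $a$-clique or an independent set of size $\alpha+1$. Since $\binom{\alpha+a-1}{a-1}\le(\alpha+1)^{a-1}\le R$, condition \eqref{eq:ramsey} holds. Lemma~\ref{lem:soundness} then gives $\OPT_c<4000aRk/S$ with probability $1-o(1)$.

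The ratio of the two thresholds is $\Omega(S^{1-(a+1)\delta})$, while $N=O(S^{\kappa+3a\delta}\log^6S)$ by Lemma~\ref{lem:structure}. If $\delta$ is small enough in terms of $c$ and $\epsilon$, the ratio exceeds $N^{1/\kappa-\epsilon}$ for all large $S$.

Given an algorithm as in the theorem, run it and accept if it routes at least $4000aRk/S$ pairs. This test always accepts in the first case, and accepts with probability $o(1)$ in the second. Thus $\mathsf{NP}\subseteq\mathsf{coRP}$, which implies $\mathsf{NP}=\mathsf{ZPP}$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:gap} and~\ref{thm:hard} also hold when capacities and congestion are measured on vertices. The fractional flow and the routing of Lemma~\ref{lem:completeness} obey the same bounds on vertices as on edges, and an edge carrying $c+1$ paths has endpoints carrying $c+1$ paths.
\end{remark}

\section{Conclusion}\label{sec:conc}

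If the integrality gap is written as $N^{\gamma_c/c}$, our construction and randomized rounding give
\[
2/5-o(1)\ \le\ \gamma_c\ \le\ 1\qquad(c\to\infty).
\]
The same range applies to the best polynomial-time approximation factor, unless $\mathsf{NP}=\mathsf{ZPP}$. Determining the constant remains open.

The value $2/5$ comes from the size bound $S^{3a+2b+O(1)}$. Each path in the larger bundle costs a factor $S^3$, through the lattice, while each path in the smaller bundle costs only $S^2$, through the grids. Since $b\le a$, equal bundles are the best choice in this construction. One might try to make three or more smaller bundles meet, but we do not know an inner graph that does so cheaply enough while keeping heights monotone.

Two smaller questions are also left. The additive $4$ in $\kappa$ comes from placing $S$ directions on a parabola and using about $S$ grids per node; it matters for small $c$, where the hardness bound of~\cite{CLN14} is stronger than ours. Finally, Theorem~\ref{thm:hard} compares against routings of congestion $2$, whereas~\cite{CGKT07} compares against edge-disjoint routings. We do not know whether our exponent holds in that stronger form.

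\end{document}
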